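# The non-commutative convex hull of the permutation matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-commutative convex combination of $n\times n$ permutation matrices $\sigma$ is a sum $\sum A_\sigma\sigma$ whose coefficients $A_\sigma$ are positive semidefinite and add up to the identity. Barvinok showed that such sums approximate every orthogonal matrix $U$ within $cn^{-1/2}\ln n$ entry-wise and within $c\ln n$ in the Frobenius norm, and asked whether these bounds can be improved. We find a best approximation for every $U$ and every $n$. The worst-case errors are exactly $n^{-1/2}+n^{-1}$ and $2$, and the error is zero if $U$ fixes the all-ones vector. We also remove the hypothesis of orthogonality. For a matrix $A$ with row sums $1$ to be such a combination, the condition $\|A\|_F^2\le n$ is necessary and the condition $\|A\|_F^2\le n-2$ is sufficient. The constant $2$ is best possible.

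## 1. Introduction and main results

Throughout, $n\ge2$, and the symmetric group $S_n$ is viewed as the group of permutation matrices inside the orthogonal group $O_n$. We address two questions.

- How close to a given orthogonal matrix can one get by combining permutation matrices with positive semidefinite coefficients?
- What does the set of all such combinations look like?

**(1.1) Non-commutative convex combinations.** Following Barvinok [Ba06], we call

$$A=\sum_{\sigma\in S_n}A_\sigma\sigma,\qquad\text{where}\quad A_\sigma\succeq0\quad\text{and}\quad\sum_{\sigma\in S_n}A_\sigma=I,\tag{1.1.1}$$

a *non-commutative convex combination* of permutation matrices. The coefficients $A_\sigma$ are real symmetric $n\times n$ matrices. The matrices (1.1.1) form a compact convex set, which we denote by $K_n$.

We write $\|\cdot\|_\infty$ for the largest absolute value of an entry and $\|\cdot\|$ for the Euclidean norm of a vector. The Frobenius norm $\|\cdot\|_F$ comes from the scalar product $\langle A,B\rangle=\operatorname{tr}(A^\top B)$. Let

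$$v=(1,\dots,1)^\top,\qquad J=\frac1n vv^\top,\qquad P=I-J.$$

Thus $J$ and $P$ are the orthogonal projections onto $\mathbb Rv$ and $v^\perp$. Since permutations fix $v$, every $A\in K_n$ satisfies $Av=v$.

**(1.2) Earlier bounds.** Theorem 1.3 of [Ba06] provides, for each $U\in O_n$, a matrix $A\in K_n$ with

$$\|U-A\|_\infty\le c\,\frac{\ln n}{\sqrt n}\qquad\text{and}\qquad\|U-A\|_F\le c\ln n,$$

where $c$ is an absolute constant. The question of sharpening these bounds is raised in [Ba06, Section 1.4], and we are not aware of later work on it.

The proof in [Ba06] compares the order statistics of $x$ and $Ux$ for a Gaussian vector $x$. Bobkov and Ledoux [BL19, Corollary 6.14] have since shown that the expected squared quadratic Wasserstein distance between the empirical measure of $n$ Gaussian samples and the Gaussian law has order $n^{-1}\ln\ln n$; see also [BF20]. Inserting this into Barvinok's argument lowers the Frobenius bound to $O(\sqrt{\ln\ln n})$. By a different method, we obtain the exact answer.

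**(1.3) Theorem.** *Let $U\in O_n$ and let $A=UP+J$.*

1. *We have $A\in K_n$. A representation (1.1.1) of $A$ with at most $n(n+1)/2$ non-zero coefficients can be computed in a number of arithmetic operations and comparisons polynomial in $n$.*
2. *We have*
$$\|U-A\|_\infty=\frac{\|Uv-v\|_\infty}{n}\le\frac1{\sqrt n}+\frac1n\qquad\text{and}\qquad\|U-A\|_F=\frac{\|Uv-v\|}{\sqrt n}\le2 .$$
3. *No matrix of $K_n$ is closer to $U$ than $A$ in either norm. For every $n$, each of the two upper bounds is attained by some $U\in O_n$.*

**(1.4) Discussion.** In particular, an orthogonal matrix $U$ belongs to $K_n$ if and only if $Uv=v$. By convexity, $UP+J\in K_n$ also holds for all matrices $U$ of operator norm at most $1$.

The set $K_n$ contains matrices of much larger operator norm as well, as noted in [Ba06]. Our second result shows that $K_n$ is very nearly a Euclidean ball in the affine space $\{A: Av=v\}$.

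**(1.5) Theorem.** *Consider real $n\times n$ matrices $A$ with $Av=v$.*

1. *If $A\in K_n$, then $\|A\|_F^2\le n$.*
2. *If $\|A\|_F^2\le n-2+\dfrac1{n-1}$, then $A\in K_n$.*
3. *There is such a matrix $A\notin K_n$ with $\|A\|_F^2\le n-2+\dfrac cn$, where $c$ is an absolute constant.*

**(1.6) Discussion.** If $Av=v$, then $\|A\|_F^2=1+\|A-J\|_F^2$. So Parts (1) and (2) place $K_n$ between two balls centered at $J$, of radii

$$\sqrt{n-1}-\frac1{\sqrt{n-1}}\qquad\text{and}\qquad\sqrt{n-1}.$$

By Part (3), the inner radius is optimal up to $O(n^{-3/2})$. The matrices $UP+J$ lie on the outer sphere. Hence the outer radius is exact, and Theorem 1.3 is not a special case of Theorem 1.5.

Theorem 1.5 gives approximations without any orthogonality. For every matrix $B$ with $\|B\|_F\le\sqrt n$,

$$\frac{\|Bv-v\|^2}{n}\ \le\ \min_{A\in K_n}\|B-A\|_F^2\ \le\ \frac{\|Bv-v\|^2+4}{n}.$$

Indeed, $(B-A)J=(B-I)J$ for all $A\in K_n$, which gives the lower bound. For the upper bound, take $A=J+(1-2/n)BP$, which lies in the inner ball.

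**(1.7) Rounding.** In [Ba06], the *rounding of $U$ at $x$* is the permutation $\sigma$ for which the coordinates of $\sigma x$ are ordered in the same way as those of $Ux$. Theorem 1.6 of that paper shows that, for a standard Gaussian $x$, each coordinate of $Ux-\sigma x$ has second moment $O(n^{-1}\ln^2n)$. To turn a rounding into a combination (1.1.1), one needs $\mathbf E\,xx^\top=I$. Among all distributions with this property, we find an optimal one.

**(1.8) Theorem.** *For every $U\in O_n$ there is a random pair $(x,\sigma)\in\mathbb R^n\times S_n$ such that $\|x\|=\sqrt n$, $\mathbf E\,xx^\top=I$, and*

$$Ux-\sigma x=\zeta v,\qquad\text{where}\quad\zeta\in\mathbb R\quad\text{and}\quad\mathbf E\,\zeta^2=\frac{\|Uv-v\|^2}{n^2}\le\frac4n .$$

*This pair minimizes $\mathbf E\,\|Ux-\sigma x\|^2$ among all random pairs with $\mathbf E\,xx^\top=I$. It can be sampled with polynomially many arithmetic operations, comparisons, square roots and weighted random choices.*

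**(1.9) Discussion.** Adding a multiple of $v$ preserves the order of the coordinates. So, up to the breaking of ties, $\sigma$ is still Barvinok's rounding of $U$ at $x$. What changes is the distribution of $x$, which is now finitely supported and depends on $U$. If $Uv=v$, then $Ux$ is always exactly a rearrangement of $x$.

Our proofs average determinants over permutations, and they owe much to the work of Marcus, Spielman and Srivastava [MSS15]. That work showed that such averages agree with averages over an orthogonal group, and that random transpositions preserve real-rootedness. Hall, Puder and Sawin [HPS18] explained these facts through exterior powers and reflections. More specific credit is given with the lemmas. The new steps are the positive semidefinite coefficients of Proposition 2.3 and the merging of eigenvalues in Proposition 5.1.

Section 2 represents orthogonal matrices by elements of a reflection group. Section 3 derives Theorems 1.8 and 1.3 from that representation. Section 4 collects facts about expected determinants, which are used in Section 5 to prove Theorem 1.5. Section 6 contains closing remarks.

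## 2. Averaging over a reflection group

A *reflection* is an orthogonal matrix $s$ with $\operatorname{rank}(I-s)=1$. We call a polynomial function $f$ of an $n\times n$ matrix, scalar or matrix valued, *rank-one affine* if $t\mapsto f(X+tY)$ is affine whenever $\operatorname{rank}Y\le1$. For example, for a fixed matrix $C$, each minor of $I-CX$ is a rank-one affine function of $X$.

The first lemma is a form of the classical description of the invariants of a reflection group in the exterior algebra, cf. [So63]. We give a direct proof.

**(2.1) Lemma.** *Let $G\subset O_n$ be a finite group generated by reflections, and let $\Pi=|G|^{-1}\sum_{g\in G}g$ be the orthogonal projection onto its space of fixed vectors. If $f$ is rank-one affine, then*

$$\frac1{|G|}\sum_{g\in G}f(g)=f(\Pi).$$

*Proof.* The function $F(X)=|G|^{-1}\sum_g f(gX)$ is rank-one affine. For a reflection $s\in G$, we have $F(sX)=F(X)$ and $\operatorname{rank}(sX-X)\le1$. Therefore

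$$F\Big(\frac{I+s}2X\Big)=F(X).$$

Let $T$ be the product of the orthogonal projections $(I+s)/2$ over a generating set of reflections. Then $F(T^m)=F(I)$ for all $m\geq 1$.

The matrix $T$ is the identity on the fixed space of $G$ and maps its orthogonal complement into itself. For $x\ne0$ in the complement we have $\|Tx\|<\|x\|$, because equality would force each of the projections to fix $x$. Hence $T^m\to\Pi$, and $F(I)=F(\Pi)$. Finally, $F(\Pi)=f(\Pi)$ since $g\Pi=\Pi$ for all $g\in G$. ∎

With $\operatorname{adj}$ denoting the adjugate matrix, we define

$$\Phi(X)=\operatorname{adj}(I-X)+\operatorname{adj}(I-X)^\top-\det(I-X)\,I .$$

Then $\Phi(0)=I$, and $X\mapsto\Phi(CX)$ is rank-one affine for each fixed $C$.

**(2.2) Lemma.** *If $Q\in O_n$, then $\Phi(Q)$ is positive semidefinite of rank at most $1$, and $Q\Phi(Q)=\Phi(Q)Q=\Phi(Q)$.*

*Proof.* If $I-Q$ is invertible, then $(I-Q^\top)^{-1}=-Q(I-Q)^{-1}$, so

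$$(I-Q)^{-1}+(I-Q^\top)^{-1}=I.$$

Multiplying by $\det(I-Q)$ gives $\Phi(Q)=0$.

If $\dim\ker(I-Q)\ge2$, then the determinant and the adjugate vanish, and again $\Phi(Q)=0$.

In the remaining case, $\ker(I-Q)$ is spanned by a unit vector $u$. The subspace $u^\perp$ is $Q$-invariant, and $\operatorname{adj}(I-Q)=\delta uu^\top$, where $\delta$ is the determinant of $I-Q$ on $u^\perp$. Each eigenvalue $-1$ of $Q$ contributes the factor $2$ to $\delta$. Each pair of non-real eigenvalues $\omega,\bar\omega$ contributes $|1-\omega|^2$. Thus $\delta>0$ and $\Phi(Q)=2\delta uu^\top$. ∎

**(2.3) Proposition.** *Let $W\subset O_n$ be a finite group generated by reflections, with no non-zero fixed vector. For $U\in O_n$, let*

$$B_w=\frac1{|W|}\Phi(U^\top w),\qquad w\in W.$$

*These matrices are positive semidefinite of rank at most $1$, and*

$$\sum_{w\in W}B_w=I,\qquad wB_w=UB_w,\qquad B_wU^\top w=B_w .$$

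*Proof.* Lemma 2.1, with $\Pi=0$, gives $\sum_wB_w=\Phi(0)=I$. The rest is Lemma 2.2 with $Q=U^\top w$. ∎

## 3. Proofs of Theorems 1.8 and 1.3

The group $S_n$ fixes $v$, so we enlarge it. The reflection $R=I-2J$ commutes with all permutations, and

$$W=\{\sigma,\ \sigma R:\ \sigma\in S_n\}$$

is a group generated by reflections with no non-zero fixed vector. We fix $U$ and take the matrices $B_w$ from Proposition 2.3.

For the algorithms, we need to sum $B_w$ over cosets. Let $G_0=\{I\}$. For $1\le m\le n$, let $G_m$ be generated by $R$ and the transpositions of $\{1,\dots,m\}$. In the chain

$$G_0\subset G_1\subset\dots\subset G_n=W,$$

every index is at most $n$. The average of $G_m$ is $\Pi_0=I$ for $m=0$ and $\Pi_m=P(J_m\oplus I_{n-m})$ for $m\geq 1$, where $J_m$ is the $m\times m$ matrix with all entries $1/m$. By Lemma 2.1, for a coset $C=wG_m$,

$$B(C):=\sum_{g\in C}B_g=\frac{|G_m|}{|W|}\,\Phi(U^\top w\Pi_m).\tag{3.1}$$

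Thus $B(C)$ can be computed in polynomially many operations.

*Proof of Theorem 1.8.* Choose $w\in W$ with probability $n^{-1}\operatorname{tr}B_w$. Define $\sigma$ by $w\in\{\sigma,\sigma R\}$, and choose $x$ with

$$xx^\top=\frac{nB_w}{\operatorname{tr}B_w}.$$

Then $\|x\|^2=n$ and $\mathbf E\,xx^\top=\sum_wB_w=I$. Since $wB_w=UB_w$, we have $Ux=wx$, and this is either $\sigma x$ or $\sigma x-2Jx$. Hence $Ux-\sigma x=\zeta v$ for a real $\zeta$.

For any random pair $(x,\sigma)$ with $\mathbf E\,xx^\top=I$, we have $\langle Ux-\sigma x,v\rangle=\langle x,U^\top v-v\rangle$. Therefore

$$\mathbf E\,\|Ux-\sigma x\|^2\ \ge\ \frac1n\,\mathbf E\,\langle Ux-\sigma x,v\rangle^2=\frac{\|U^\top v-v\|^2}n=\frac{\|Uv-v\|^2}n .$$

Our pair gives equality. This proves both its optimality and the formula for $\mathbf E\,\zeta^2$.

To sample $w$, start from the coset $W$. Split the current coset of $G_m$ into cosets $C$ of $G_{m-1}$, and pass to one of them with probability proportional to $\operatorname{tr}B(C)$, using (3.1). After $n$ steps we reach a single element with the required distribution. ∎

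*Proof of Theorem 1.3.* Suppose that numbers $t_w\ge0$ satisfy

$$\sum_{w\in W}t_wB_w=I.\tag{3.2}$$

One choice is $t_w=1$ for all $w$. Put

$$D_w=t_wUB_wU^\top\qquad\text{and}\qquad A_\sigma=D_\sigma+D_{\sigma R}.$$

Then $A_\sigma\succeq0$ and $\sum_\sigma A_\sigma=I$. Proposition 2.3 gives $D_ww=D_wU$. Since $RP=P$ and $\sigma J=J$,

$$\Big(\sum_\sigma A_\sigma\sigma\Big)P=\sum_wD_wwP=UP\qquad\text{and}\qquad\Big(\sum_\sigma A_\sigma\sigma\Big)J=J .$$

Adding these identities, we get $\sum_\sigma A_\sigma\sigma=UP+J=A$.

Next we find a solution of (3.2) with at most $N=n(n+1)/2$ non-zero terms. For $m=n,n-1,\dots,0$, we maintain an identity $I=\sum_Ct_CB(C)$ with $t_C\ge0$, involving at most $N$ cosets of $G_m$. We begin with $I=B(W)$.

To pass from $m$ to $m-1$, split every coset, which produces at most $nN$ terms. While more than $N$ terms remain, the symmetric matrices $B(C)$ are linearly dependent. As in Carathéodory's theorem, we subtract a multiple of a linear dependence so that one coefficient vanishes and the others stay non-negative. By (3.1) and Gaussian elimination, the total number of operations is polynomial. This proves Part (1).

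Part (2) follows from

$$U-A=(U-I)J=\frac1n(Uv-v)v^\top\qquad\text{and}\qquad\|Uv\|=\|v\|=\sqrt n.$$

For Part (3), let $A'\in K_n$. Then $A'J=J$, so $(U-A')J=U-A$. Right multiplication by $J$ replaces each entry by the average of its row, and this increases neither norm. The entry-wise bound is attained when $Uv=(-\sqrt n,0,\dots,0)^\top$. The Frobenius bound is attained when $U=-I$. ∎

## 4. Expected determinants

From now on, $d=n-1$. For a real $n\times n$ matrix $M$ with $Mv=0$, we put

$$H_\sigma=\sigma M^\top+M\sigma^\top\qquad\text{and}\qquad p_M(Z)=\mathbf E\det(Z-H_\sigma),$$

where $\sigma$ is uniform in $S_n$. Let $\mathcal L$ be the linear functional on polynomials in $\alpha,\beta$ such that

$$\mathcal L(\alpha^k\beta^k)=(-1)^k\binom dk^{-1}\qquad\text{for}\quad0\le k\le d,$$

and $\mathcal L$ vanishes on all other monomials.

The following formula is a case of a computation of Marcus for "minor-orthogonal" ensembles; see the proof of the local theorem in [Ma20]. We include a short proof.

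**(4.1) Lemma.** *We have $p_M(Z)=\mathcal L\det\big(Z+\alpha P+\beta MM^\top\big)$.*

*Proof.* Let the columns of the $n\times d$ matrix $V$ be an orthonormal basis of $v^\perp$. Then $\rho=V^\top\sigma V$ is the standard representation of $S_n$, and $\sigma M^\top=V\rho V^\top M^\top$.

The exterior powers of the standard representation, of degrees $0,\dots,d$, are irreducible over $\mathbb C$ and pairwise non-isomorphic [FH91, Proposition 3.12 and Exercise 4.6]. Their matrix entries are the minors $\rho_{S,T}$. By Schur's orthogonality relations, distinct minors are orthogonal as functions on $S_n$, and $\mathbf E\,\rho_{S,T}^2=\binom dk^{-1}$ for $|S|=|T|=k$.

We work in the exterior algebra with generators $\psi_1,\bar\psi_1,\dots,\psi_n,\bar\psi_n$. There, $\det X$ is the coefficient of $\bar\psi_1\psi_1\cdots\bar\psi_n\psi_n$ in $\exp(\bar\psi^\top X\psi)$. For $d$-tuples $x,y$ of elements of degree one and any $d\times d$ matrix $Q$,

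$$\frac{(x^\top Qy)^k}{k!}=(-1)^{k(k-1)/2}\sum_{|S|=|T|=k}Q_{S,T}\,x_Sy_T,\tag{4.1.1}$$

where $x_S$ is the product of the $x_i$, $i\in S$, in increasing order.

Put $a=V^\top\psi$ and $b=V^\top M^\top\psi$, and define $\bar a,\bar b$ from $\bar\psi$ in the same way. Then $\bar\psi^\top H_\sigma\psi=\bar a^\top\rho b-a^\top\rho\bar b$. Even elements are central, so (4.1.1) and the orthogonality relations give

$$\mathbf E\exp(-\bar\psi^\top H_\sigma\psi)=\sum_{k=0}^d(-1)^k\binom dk^{-1}\sum_{|S|=|T|=k}\bar a_Sb_Ta_S\bar b_T .$$

Here $\bar a_Sb_Ta_S\bar b_T=\bar a_Sa_S\bar b_Tb_T$. By (4.1.1) with $Q=I$, the inner sum equals $(\bar a^\top a)^k(\bar b^\top b)^k/(k!)^2$. Since $\bar a^\top a=\bar\psi^\top P\psi$ and $\bar b^\top b=\bar\psi^\top MM^\top\psi$, we obtain

$$\mathbf E\exp(-\bar\psi^\top H_\sigma\psi)=\mathcal L\exp\big(\bar\psi^\top(\alpha P+\beta MM^\top)\psi\big).$$

Now multiply by $\exp(\bar\psi^\top Z\psi)$ and take the top coefficient. ∎

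The next lemma is a multivariate version of the argument with random transpositions in [MSS15, Section 3].

**(4.2) Lemma.** *If $Z$ is a complex symmetric matrix with $\operatorname{Im}Z\succ0$, then $p_M(Z)\ne0$.*

*Proof.* Let $\mathcal H$ be the convex open set of complex symmetric $2n\times2n$ matrices $X$ with $\operatorname{Im}X\succ0$. For a random permutation $\tau$, let $C_\tau=(\tau\ \ I)$, an $n\times2n$ matrix, and let

$$F_\tau(X)=\mathbf E\det(C_\tau XC_\tau^\top).$$

If $\tau$ is always the identity, then $F_\tau$ has no zeros in $\mathcal H$, because a symmetric matrix with positive definite imaginary part is invertible.

Suppose that $F=F_\tau$ has no zeros in $\mathcal H$. Let $s$ be independent of $\tau$, equal to a transposition $(j\,k)$ with probability $\theta$ and to the identity otherwise. We claim that $F_{\tau s}$ has no zeros in $\mathcal H$.

Let $r=e_j-e_k\in\mathbb R^{2n}$, where the $e_i$ are the standard basis vectors, and let $g=I-rr^\top$. The map $X\mapsto gXg$ preserves $\mathcal H$, and

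$$F_{\tau s}(X)=(1-\theta)F(X)+\theta F(gXg).$$

Furthermore, $F(X+yrr^\top)=F(X)+yG(X)$, where

$$G(X)=-\mathbf E\det\begin{pmatrix}C_\tau XC_\tau^\top&C_\tau r\\(C_\tau r)^\top&0\end{pmatrix}.$$

The difference $gXg-X$ has the form $ra^\top+ar^\top$. Row and column operations therefore show that $G(gXg)=G(X)$.

On $\mathcal H$, the function $G$ is the locally uniform limit of the zero-free functions $y^{-1}F(X+yrr^\top)$ as $y\to+\infty$. Also $G(iI)=2(2i)^{n-1}\ne0$. By Hurwitz's theorem, $G$ has no zeros in $\mathcal H$.

For $X\in\mathcal H$ and $\operatorname{Im}y\ge0$, we have $F(X)+yG(X)\ne0$. Hence $\operatorname{Im}(F/G)>0$ on $\mathcal H$. It follows that

$$\frac{F_{\tau s}(X)}{G(X)}=(1-\theta)\frac{F(X)}{G(X)}+\theta\,\frac{F(gXg)}{G(gXg)}$$

has positive imaginary part, which proves the claim.

A uniform permutation is a product of independent factors of the kind just considered. Indeed, let $s_j$ be $(j\ \,j{+}1)$ with probability $j/(j+1)$ and the identity otherwise. Then $s_1\cdots s_{m-1}$ sends $m$ to a uniform element of $\{1,\dots,m\}$. Multiplying it on the right by an independent uniform element of $S_{m-1}$ gives a uniform element of $S_m$.

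Thus $F_\sigma$ has no zeros in $\mathcal H$ for uniform $\sigma$. Finally, $p_M(Z)=F_\sigma(X)$ for

$$X=\begin{pmatrix}i\epsilon I&-M^\top\\-M&Z-i\epsilon I\end{pmatrix},$$

and $X\in\mathcal H$ when $\epsilon>0$ is small. ∎

A polynomial $q(y_1,\dots,y_n)$ is *multi-affine* if it has degree at most one in each variable. It is *stable* if it does not vanish when all $\operatorname{Im}y_i>0$. We write $q_S$ for its derivative with respect to the variables $y_i$, $i\in S$. By [Br07, Theorem 5.6], a real multi-affine stable polynomial satisfies the Rayleigh inequalities

$$q_{\{i\}}(y)\,q_{\{j\}}(y)-q(y)\,q_{\{i,j\}}(y)\ge0\qquad\text{for all}\quad y\in\mathbb R^n\quad\text{and}\quad i\ne j.\tag{4.3}$$

These yield an analogue of Sylvester's criterion.

**(4.4) Lemma.** *Let $q$ be a real multi-affine polynomial satisfying (4.3), and let $y\in\mathbb R^n$. If $q_S(y)>0$ for $S=\emptyset,\{1\},\{1,2\},\dots,\{1,\dots,n\}$, then $q_S(y)>0$ for all $S$.*

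*Proof.* For $k\ne i,j$, the left side of (4.3) has degree at most two in $y_k$. Its coefficient of $y_k^2$ is the same expression for $q_{\{k\}}$, and this coefficient must be non-negative. Hence all derivatives $q_S$ satisfy (4.3).

By induction on $n$, applied to $q_{\{1\}}$, we have $q_S(y)>0$ whenever $1\in S$. For sets not containing $1$, we use induction on their size. If $q_S(y)>0$ and $1,j$ are distinct elements outside $S$, then at $y$

$$q_{S\cup\{1\}}\,q_{S\cup\{j\}}\ge q_S\,q_{S\cup\{1,j\}}>0 .$$

Thus $q_{S\cup\{j\}}(y)>0$. ∎

## 5. Proof of Theorem 1.5

The main step is the following inequality. We prove it by merging the eigenvalues of $MM^\top$, two at a time, until a single non-zero eigenvalue is left.

**(5.1) Proposition.** *Let $Mv=0$, and let $Z$ be a real symmetric matrix with $Z\succ H_\sigma$ for all $\sigma\in S_n$. Then*

$$\operatorname{tr}Z\ \ge\ \frac{2(d-1)}{\sqrt d}\,\|M\|_F .$$

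*Proof.* We may assume that $M\ne0$. Choose an orthonormal eigenbasis $u_1,\dots,u_n$ of the singular matrix $MM^\top$, with $u_n$ in its kernel. Let $\tilde P$ be the matrix of $P$ in this basis. Let $Z_0$ be the matrix of $Z$ in this basis, with its diagonal replaced by zeros. For $y,\lambda\in\mathbb R^n$, define

$$q(y,\lambda)=\mathcal L\det\big(Z_0+\operatorname{diag}(y)+\alpha\tilde P+\beta\operatorname{diag}(\lambda)\big).$$

The derivatives $q_S$ will always be taken in $y$.

Call $\lambda$ *admissible* if all $\lambda_i\ge0$ and $\lambda_n=0$. In that case $\sum_i\lambda_iu_iu_i^\top=M_\lambda M_\lambda^\top$ for a matrix with $M_\lambda v=0$. Namely, we take $M_\lambda=\sum_{i\le d}\sqrt{\lambda_i}\,u_if_i^\top$, where $f_1,\dots,f_d$ is an orthonormal basis of $v^\perp$. By Lemmas 4.1 and 4.2, the real multi-affine polynomial $q(\cdot,\lambda)$ is stable for every admissible $\lambda$, so it satisfies (4.3).

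Call a pair $(y,\lambda)$ *good* if $\lambda$ is admissible and

$$\sum_iy_i=\operatorname{tr}Z,\qquad\sum_i\lambda_i=\|M\|_F^2,\qquad q_S(y,\lambda)>0\quad\text{for all }S.$$

The diagonal entries of $Z$ and of $MM^\top$ in our basis form a good pair. Indeed, for this pair each $q_S$ is the expectation of a principal minor of the positive definite matrix $Z-H_\sigma$, written in that basis.

*Step 1: merging two eigenvalues.* Let $(y^*,\lambda^*)$ be a good pair in which $\lambda^*$ has at least two positive coordinates. After renumbering $u_1,\dots,u_d$, we assume that $\lambda_1^*,\lambda_2^*>0$. We construct a good pair with one fewer positive coordinate.

Keep $y_i=y_i^*$ and $\lambda_i=\lambda_i^*$ for $i\ge3$. The determinant defining $q$ has the form

$$D_{12}(y_1+\beta\lambda_1)(y_2+\beta\lambda_2)+D_1(y_1+\beta\lambda_1)+D_2(y_2+\beta\lambda_2)+D_0,$$

where the $D$'s are polynomials in $\alpha,\beta$ only. The number $\delta=\mathcal L(D_{12})=q_{\{1,2\}}$ is positive. Put

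$$\kappa=\mathcal L(\beta D_{12})/\delta,\qquad\mu_1=\mathcal L(D_2)/\delta,\qquad\mu_2=\mathcal L(D_1)/\delta .$$

Then

$$q=\delta\Big[(y_1+\kappa\lambda_1+\mu_1)(y_2+\kappa\lambda_2+\mu_2)-\Delta(\lambda_1,\lambda_2)\Big],\tag{5.1.1}$$

where $\Delta$ is a linear combination of $1,\lambda_1,\lambda_2$ and $\lambda_1\lambda_2$. By (4.3),

$$\delta^2\Delta(\lambda_1,\lambda_2)=q_{\{1\}}q_{\{2\}}-q\,q_{\{1,2\}}\ge0\qquad\text{for all}\quad\lambda_1,\lambda_2\ge0 .$$

Letting $\lambda_1=\lambda_2\to+\infty$, we see that the coefficient of $\lambda_1\lambda_2$ in $\Delta$ is non-negative. Consequently $\Delta$ is concave on the segment

$$\lambda_1+\lambda_2=\lambda_1^*+\lambda_2^*,\qquad\lambda_1,\lambda_2\ge0.$$

So one endpoint $(\lambda_1',\lambda_2')$ of this segment satisfies $\Delta(\lambda_1',\lambda_2')\le\Delta(\lambda_1^*,\lambda_2^*)$. Put

$$y_i'=y_i^*+\kappa(\lambda_i^*-\lambda_i')\qquad\text{for}\quad i=1,2,$$

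and leave the other coordinates unchanged.

The sums $\sum y_i$ and $\sum\lambda_i$ are preserved. So are the two linear factors in (5.1.1). Hence $q_{\{1\}}$ keeps its value and $q$ does not decrease. The derivatives $q_S$ with $S\supset\{1,2\}$ do not depend on $y_1,y_2,\lambda_1,\lambda_2$, so they stay positive. By Lemma 4.4, the pair $(y',\lambda')$ is good.

*Step 2: one eigenvalue.* Repeating Step 1 and renumbering, we reach a good pair with $\lambda=(\|M\|_F^2,0,\dots,0)$. Let $\hat Z=Z_0+\operatorname{diag}(y)$ and $t=\|M\|_F/\sqrt d$. Let $Y$ and $P'$ be obtained from $\hat Z$ and $\tilde P$ by deleting the first row and column.

The determinant defining $q$ is now affine in $\beta$, and the coefficient of $\beta$ is $\lambda_1\det(Y+\alpha P')$. Therefore

$$q=\det\hat Z-t^2\operatorname{tr}\big(\operatorname{adj}(Y)P'\big).$$

The derivatives $q_S$ with $1\in S$ are the principal minors of $Y$, so $Y\succ0$. The Schur complement formula then gives $\det\hat Z\le y_1\det Y$. Since $q>0$, we conclude that

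$$y_1>t^2\operatorname{tr}(Y^{-1}P').$$

We have $0\preceq P'\preceq I$ and $\operatorname{tr}P'\ge d-1$. Also $Y+t^2Y^{-1}\succeq2tI$. Hence

$$\operatorname{tr}Z=y_1+\operatorname{tr}Y\ \ge\ \operatorname{tr}\big((t^2Y^{-1}+Y)P'\big)\ \ge\ 2t(d-1),$$

as required. ∎

*Proof of Theorem 1.5.* If $A$ is given by (1.1.1), then the Cauchy–Schwarz inequality yields

$$\|A\|_F^2=\sum_\sigma\big\langle A_\sigma^{1/2}A,\ A_\sigma^{1/2}\sigma\big\rangle\le\Big(\sum_\sigma\operatorname{tr}(A^\top A_\sigma A)\Big)^{1/2}\Big(\sum_\sigma\operatorname{tr}A_\sigma\Big)^{1/2}=\sqrt n\,\|A\|_F .$$

This proves Part (1).

The compact convex set $K_n-J$ lies in the Euclidean space $\{M:Mv=0\}$. For $M$ in this space we have $\langle M,J\rangle=0$, so the support function of $K_n-J$ is

$$h(M)=\max_{A\in K_n}\langle M,A\rangle=\frac12\max\Big\{\sum_\sigma\operatorname{tr}(A_\sigma H_\sigma):\ A_\sigma\succeq0,\ \sum_\sigma A_\sigma=I\Big\}.$$

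This semidefinite program and its dual are both strictly feasible. By duality,

$$2h(M)=\min\big\{\operatorname{tr}Z:\ Z\succeq H_\sigma\ \text{ for all }\sigma\in S_n\big\}.\tag{5.2}$$

Applying Proposition 5.1 to $Z+\epsilon I$ and letting $\epsilon\to0$, we get

$$h(M)\ge\frac{d-1}{\sqrt d}\|M\|_F.$$

Hence $K_n-J$ contains the ball of radius $(d-1)/\sqrt d$ centered at the origin. Since

$$1+\frac{(d-1)^2}d=n-2+\frac1{n-1},$$

Part (2) follows.

For $n=2$, Part (3) follows from Part (1), so let $n\ge3$. Put $k=\lceil n\sin^2(\pi/8)\rceil$, so that $1\le k<n/2$. Define $\theta\in(0,\pi/4)$ by $\sin^2\theta=k/n$.

Let $a=\sqrt{n/d}\,Pe_1$. Let $b$ have $k$ coordinates equal to $n^{-1/2}\cot\theta$ and $n-k$ coordinates equal to $-n^{-1/2}\tan\theta$. Both are unit vectors in $v^\perp$. We take $M=ba^\top$, so that $Mv=0$ and $\|M\|_F=1$.

For every $\sigma$, the number $\gamma=\langle\sigma a,b\rangle$ equals $d^{-1/2}\cot\theta$ or $-d^{-1/2}\tan\theta$. In both cases,

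$$\gamma^2=2z\gamma+\frac1d,\qquad\text{where}\quad z=\frac{\cot2\theta}{\sqrt d}>0 .$$

For $x\in\mathbb R^n$, put $\xi=\langle b,x\rangle$ and $x'=(P-bb^\top)x$. Then

$$\begin{aligned}
x^\top H_\sigma x=2\xi\langle\sigma a,x\rangle&\le2\gamma\xi^2+2|\xi|\sqrt{1-\gamma^2}\,\|x'\|\\
&\le\Big(2\gamma+\frac{1-\gamma^2}z\Big)\xi^2+z\|x'\|^2=\frac{d-1}{dz}\,\xi^2+z\|x'\|^2 .
\end{aligned}$$

So $Z=\frac{d-1}{dz}\,bb^\top+z(P-bb^\top)$ is feasible in (5.2), and

$$h(M)\le\frac{d-1}2\Big(\frac1{dz}+z\Big)=\frac{d-1}{\sqrt d\,\sin4\theta}=:t_0 .$$

Thus $J+tM\notin K_n$ for every $t>t_0$, while $\|J+tM\|_F^2=1+t^2$. As $\theta=\pi/8+O(1/n)$, we have $\sin4\theta=1-O(n^{-2})$. Hence $1+t_0^2=n-2+O(1/n)$. Taking $t$ sufficiently close to $t_0$ proves Part (3). ∎

## 6. Concluding remarks

Proposition 2.3 applies to every finite reflection group $W$ without non-zero fixed vectors. It gives the exact representation

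$$U=\sum_{w\in W}\big(UB_wU^\top\big)\,w\qquad\text{for all}\quad U\in O_n.$$

For instance, every orthogonal matrix is a non-commutative convex combination of diagonal matrices with diagonal entries $\pm1$.

If $U$ is rational, then so are all the coefficients constructed in Theorem 1.3. We do not know whether the number of terms there can be reduced to $o(n^2)$.

Part (2) of Theorem 1.5 is proved by duality, so it gives no formula for the coefficients. It would be interesting to find one comparable to that of Proposition 2.3.
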